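\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}
\allowdisplaybreaks

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\bx{\mathbf{x}}
\newcommand\bu{\mathbf{u}}
\newcommand\bX{\mathbf{X}}
\newcommand\bQ{\mathbf{Q}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\begin{center}{\Large \bf
Quasi-free states for multicomponent commutation relations: a short proof by crossing symmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}
{\bf Abstract}
\end{center}

\noindent Lytvynov and Othman constructed gauge-invariant quasi-free states on a class of algebras of multicomponent commutation relations (MCR), and determined when these states are strongly quasi-free. We give a short, self-contained proof of their theorem in its full generality. We regard the sign that distinguishes creation from annihilation as a coordinate of the test function. The three MCR then become a single relation, which follows in a few lines from the crossing identity $C_1U_2=C_2U_1$ between the exchange operator $U$ and a contraction $C$. The operator product that defines the representation also gives all moments of the state, by multiplying out.
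}\vspace{2mm}

\noindent
{\bf Keywords:} Multicomponent commutation relations; Quasi-free state; Crossing symmetry; Yang--Baxter equation
\vspace{2mm}

\noindent
{\bf Mathematics Subject Classification (2020):} Primary 81R10, 81V27; Secondary 47L90.

\section{Introduction and preliminaries}

In a multicomponent quantum system, interchanging two quasiparticles acts on their internal states by a unitary matrix $Q$ depending on their positions. The main theorem of Lytvynov and Othman \cite[Theorem~5.7]{LO} provides quasi-free states on the algebra of such a system. The purpose of this paper is to give a simpler proof of that theorem.

\subsection{Multicomponent commutation relations}

The multicomponent commutation relations (MCR) and their Fock representation were studied by Liguori and Mintchev \cite{LM}, Goldin and Majid \cite{GM}, and Daletskii, Kalyuzhny, Lytvynov and Proskurin \cite{DKLP}. They are determined by the following data.

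Let $Y=\R$, $Z=\R^{d-1}$ with $d\ge2$, and write points of $X=Y\times Z$ as $x=(y,z)$. Let $V=\C^r$, with standard basis $e_1,\dots,e_r$. Put $\mathcal G=L^2(Z;\C)$ and $\mathcal H=L^2(X;V)$. Inner products $(\cdot,\cdot)$ are linear in the first argument, and $\langle u,v\rangle=(u,\bar v)$ is the bilinear pairing on $V$ and its tensor powers. Set $\Tr(u\otimes v)=\langle u,v\rangle$. When $\Tr$ or a matrix $M\in\mathcal L(V^{\otimes2})$ is applied to the factors $k,k+1$ of $V^{\otimes n}$, we write $\Tr_k$ or $M_k$.

Throughout, $Q:Y^2\to\mathcal L(V^{\otimes 2})$ is a continuous function with unitary values such that $Q(y_1,y_2)^*=Q(y_2,y_1)$ and
\begin{equation}\label{YB}
Q_1(y_1,y_2)Q_2(y_1,y_3)Q_1(y_2,y_3)=Q_2(y_2,y_3)Q_1(y_1,y_3)Q_2(y_1,y_2).
\end{equation}
The MCR involve two more functions, $\widetilde Q$ and $\widehat Q$. With $M_{ij}^{kl}=\langle Me_i\otimes e_j,e_k\otimes e_l\rangle$, the matrix $\widetilde M$ is obtained by rotating the indices:
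\begin{equation}\label{rot}
\widetilde M^{ik}_{jl}=M^{kl}_{ij}.
\end{equation}
Further, $\widehat Q(y_1,y_2)=\mathbb S^{(2)}Q(y_2,y_1)\mathbb S^{(2)}$, where $\mathbb S^{(n)}$ is the antilinear map $v_1\otimes\dots\otimes v_n\mapsto\bar v_n\otimes\dots\otimes\bar v_1$.

\subsection{Quasi-free states}

A state is quasi-free when its moments are sums over pairings, built from the two-point function. For bosons and fermions, Araki and Woods \cite{AWoods} and Araki and Wyss \cite{AWyss} realized the gauge-invariant quasi-free states as vacuum states over a doubled one-particle space. Lytvynov \cite{L} carried this over to anyons. The multicomponent case is treated in \cite{LO} and in Othman's thesis \cite{O}. There two notions have to be distinguished. A state is \emph{gauge-invariant quasi-free} if the pairing formula holds for normally ordered products, and \emph{strongly quasi-free} if it holds for products of field operators. Under suitable assumptions on $Q$, the doubling construction always gives a state of the first kind, and the state is of the second kind exactly when $\widetilde Q(y_1,y_2)=Q(y_2,y_1)$.

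\subsection{A brief description of the results}

The statement just described is Theorem~\ref{main} below. The theorem, the construction and the definitions are those of \cite{LO}; our contribution is the proof.

The proof in \cite{LO} starts from the known Fock representation of the MCR. It derives an anti-normal ordering rule and six commutation relations on the doubled space, from which the MCR are reassembled. The moments come from a separate and lengthy computation \cite[Theorem~4.2]{LO}, in which tensor factors are tracked through two families of index sets.

We use none of these results, nor even the fact that the Fock operators satisfy the MCR. We label the two copies of $X$ by the signs $+$ and $-$, so that a kernel together with its string of signs is itself a function on the doubled space. Every element of the algebra is then given by one product formula, \eqref{Phi}. The MCR follow by expanding two adjacent factors of this product (Proposition~\ref{exchange}), and the moments by expanding all of them (Lemma~\ref{moments}).

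Several ingredients have been used before. Treating creation and annihilation operators as one field is the idea of Araki's self-dual formalism \cite{A}. The factorization of the symmetrizer in \eqref{PCR}, and the resulting description of annihilation on unsymmetrized tensors, are due to Bo\.zejko and Speicher \cite{BS}. Identity \eqref{cross} is a form of crossing symmetry. This property appears in \cite{BS} as a cyclicity condition, and was developed by Correa da Silva and Lechner \cite{CL} for twisted Araki--Woods algebras; see also \cite{CGL}. Its formulation through contractions is due to Yang \cite{Y}. Sums of twisted contractions over pairings also occur in \cite{BS,CL,Y}. Everything we need from these sources is proved below.

Section~\ref{s2} recalls the $Q$-MCR algebra. In Section~\ref{s3} we construct the operators and prove their exchange relation. Section~\ref{s4} contains the theorem and its proof. Section~\ref{s5}, which the proof does not use, shows that one of the hypotheses is redundant and gives an example.

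\section{The $Q$-MCR algebra}\label{s2}

Let $C_0(Y^n;V^{\otimes n})$ be the space of compactly supported continuous functions. Let $\mathfrak F^{(n)}$ be its algebraic tensor product with $n$ copies of $\mathcal G$, that is, the span of the functions
\begin{equation}\label{f}
f(x_1,\dots,x_n)=\varphi(y_1,\dots,y_n)\,g_1(z_1)\dotsm g_n(z_n),\qquad \varphi\in C_0(Y^n;V^{\otimes n}),\ g_k\in\mathcal G.
\end{equation}
For $f\in\mathfrak F^{(n)}$ and $\sharp=(\sharp_1,\dots,\sharp_n)\in\{+,-\}^n$, let $f^{[k]}$ and $\sharp^{[k]}$ be the results of interchanging the $k$th and $(k+1)$th arguments.

Following \cite[Section~2]{LO}, a \emph{$Q$-MCR algebra} is a unital $*$-algebra spanned by $\mathbf 1$ and by elements $\Phi(f;\sharp)$, linear in $f\in\mathfrak F^{(n)}$, such that
\begin{align}
\Phi(f;\sharp)\,\Phi(f';\sharp')&=\Phi(f\otimes f';\sharp,\sharp'),\label{prod}\\
\Phi(f;\sharp)^*&=\Phi\big(\mathbb S^{(n)}f(x_n,\dots,x_1);-\sharp_n,\dots,-\sharp_1\big),\label{adj}
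\end{align}
and such that, for $(\sharp_k,\sharp_{k+1})$ equal to $(+,+)$, $(-,-)$ and $(-,+)$ respectively,
\begin{align}
\Phi(f;\sharp)&=\Phi\big(Q_k(y_k,y_{k+1})f^{[k]};\sharp\big),\label{pp}\\
\Phi(f;\sharp)&=\Phi\big(\widehat Q_k(y_k,y_{k+1})f^{[k]};\sharp\big),\label{mm}\\
\Phi(f;\sharp)&=\Phi\big(\widetilde Q_k(y_{k+1},y_k)f^{[k]};\sharp^{[k]}\big)\notag\\
&\quad+\Phi\Big(\int_X\Tr_kf\big|_{x_k=x_{k+1}=x}\,dx;\ \sharp_1,\dots,\sharp_{k-1},\sharp_{k+2},\dots,\sharp_n\Big).\label{mp}
\end{align}
For $n=0$, $\Phi(c)$ means $c\mathbf 1$. For $f\in\mathfrak F^{(1)}$ we write $A^\pm(f)=\Phi(f;\pm)$ and $B(f)=A^+(f)+A^-(\bar f)$.

\section{Fields on the doubled Fock space}\label{s3}

Let $\bX=X\times\{+,-\}$. For $\bx=(x,\sharp)$, put $\bar\bx=(x,-\sharp)$. The copies of $X$ with signs $-$ and $+$ are called $X_1$ and $X_2$ in \cite{LO}. Define
\[
\bQ(\bx_1,\bx_2)=\begin{cases}Q(y_1,y_2)&\text{if }\sharp_1=\sharp_2,\\ \widetilde Q(y_2,y_1)&\text{if }\sharp_1\ne\sharp_2.\end{cases}
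\]
In Sections~\ref{s3} and~\ref{s4} we work under the hypotheses of \cite[Assumption~5.4]{LO}.

\begin{assumption}\label{ass}
\begin{itemize}
\item[(i)] $\widetilde Q(y_1,y_2)$ is unitary, with adjoint $\widetilde Q(y_2,y_1)$.
\item[(ii)] $\widetilde{\widetilde Q}=Q$.
\item[(iii)] $\widehat Q=Q$ and $\widehat{\widetilde Q}=\widetilde Q$.
\item[(iv)] For some $\varkappa\in\R$ and all $y\in Y$, $\Tr\circ\,\widetilde Q(y,y)=\varkappa\Tr$.
\item[(v)] $\bQ$ satisfies the Yang--Baxter equation \eqref{YB}.
\end{itemize}
\end{assumption}

\subsection{Exchange and contraction}

For $f\in\mathfrak F^{(n)}$, let $[f;\sharp]$ be the function on $\bX^n$ that equals $f$ on the copy of $X^n$ with signs $\sharp$ and vanishes on the other copies. Let $E_n$ be the span of these functions, $E_0=\C$, and let $E$ be the algebraic direct sum of the $E_n$. The $k$th variable, together with the $k$th factor of $V^{\otimes n}$, will be called \emph{slot $k$}. Define $U_k:E_n\to E_n$ and $C_k:E_n\to E_{n-2}$, acting in slots $k,k+1$, by
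\[
U_kF=\bQ_k(\bx_k,\bx_{k+1})F(\dots,\bx_{k+1},\bx_k,\dots),\qquad
C_kF=\int_{\bX}\Tr_kF(\dots,\bar\bx,\bx,\dots)\,d\bx .
\]
Both are taken to be zero if $n\le k$. Operators acting in disjoint slots commute, provided we remember that $C_k$ lowers the numbers of the later slots by two. For instance, $C_1C_1=C_1C_3$.

\begin{lemma}[Crossing]\label{crossing}
For every $k$,
\begin{equation}\label{cross}
C_kU_{k+1}=C_{k+1}U_k.
\end{equation}
\end{lemma}

\begin{proof}
Only three slots are involved, so let $k=1$ and $F\in E_3$. The $c$th components of $C_1U_2F$ and $C_2U_1F$ at a point $\bu$ are
\[
\sum_{i,j,l}\int_{\bX}\bQ(\bx,\bu)^{ic}_{jl}\,F^{ijl}(\bar\bx,\bu,\bx)\,d\bx
\quad\text{and}\quad
\sum_{i,j,l}\int_{\bX}\bQ(\bu,\bar\bx)^{cl}_{ij}\,F^{ijl}(\bar\bx,\bu,\bx)\,d\bx .
\]
By \eqref{rot}, they agree if $\bQ(\bx,\bu)=\widetilde\bQ(\bu,\bar\bx)$. When $\bx$ and $\bu$ have opposite signs, this is the definition of $\bQ$. When they have the same sign, it is Assumption~\ref{ass}~(ii).
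\end{proof}

By Assumption~\ref{ass}~(i) and (v), the operators $U_1,\dots,U_{n-1}$ are unitary involutions in $L^2(\bX^n;V^{\otimes n})$ satisfying the braid relations. So they generate a representation of the symmetric group. Let $P_k$ be the average of this representation over the permutations of the slots $k,\dots,n$, with $P_k=1$ if $n\le k$. Put
\[
R_k=1+U_k+U_kU_{k+1}+\dots=1+U_kR_{k+1}.
\]
On $E_{k+m}$ with $m\ge1$, the $m$ terms of $R_{k+1}$ bring the slots $k+1,\dots,k+m$, respectively, to position $k+1$. They therefore represent the cosets of the stabilizer of this position, so that $P_{k+2}R_{k+1}=mP_{k+1}$. Since $P_kC_k=C_kP_{k+2}$, we get
\begin{equation}\label{PCR}
P_kC_kR_{k+1}=m\,C_kP_{k+1}\qquad\text{on }E_{k+m},\ m\ge0 .
\end{equation}

\subsection{The operators $\Phi(F)$}

The $\bQ$-symmetric Fock space is the orthogonal sum of the spaces $\mathbf H_m=P_1L^2(\bX^m;V^{\otimes m})$, the squared norm of $\mathbf H_m$ being weighted by $m!$. Let $\Omega=1\in\mathbf H_0=\C$, and let $\mathcal F_{\rm fin}$ be the algebraic sum of the $\mathbf H_m$. For $F\in L^2(\bX;V)$ and $\psi\in\mathbf H_m$, put
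\[
\mathbf a^+(F)\psi=P_1(F\otimes\psi),\qquad \mathbf a^-(F)\psi=m\int_\bX\Tr_1\big(F(\bx)\otimes\psi(\bx,\cdot)\big)\,d\bx .
\]
These formulas show that $\mathbf a^+(F)$ and $\mathbf a^-(\overline F)$ are adjoint on $\mathcal F_{\rm fin}$.

Fix a bounded operator $K$ in $\mathcal G$ with $K\ge0$ and $1+\varkappa K\ge0$, such that $K_1=\sqrt K$ and $K_2=\sqrt{1+\varkappa K}$ are both nonzero. Let $K_i'g=\overline{K_i\bar g}$. With all these operators acting in the variable $z$, the fields of \cite{LO} are
\begin{equation}\label{A}
A^+(f)=\mathbf a^+[K_2f;+]+\mathbf a^-[K_1f;-],\qquad
A^-(f)=\mathbf a^+[K_1'f;-]+\mathbf a^-[K_2'f;+].
\end{equation}
Thus $A^+(f)$ and $A^-(\bar f)$ are adjoint on $\mathcal F_{\rm fin}$.

Let $\alpha_k$ act on the variable $z_k$ as $K_2$ where $\sharp_k=+$ and as $K_1'$ where $\sharp_k=-$. Let $\beta_k$ act in the same way as $K_1$ and $K_2'$, respectively. Since $\bQ$ does not depend on $z$, these operators pass through an exchange: $U_k\alpha_k=\alpha_{k+1}U_k$ and $U_k\alpha_{k+1}=\alpha_kU_k$, and likewise for $\beta$. Now put
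\[
\phi_k=\alpha_k+C_kR_{k+1}\beta_k,
\]
and define, for $F\in E_n$ and $\psi\in P_1E$,
\begin{equation}\label{Phi}
\Phi(F)\psi=P_1\,\phi_1\phi_2\dotsm\phi_n\,(F\otimes\psi).
\end{equation}
We write $\Phi(f;\sharp)$ for $\Phi([f;\sharp])$.

\begin{proposition}\label{rep}
The operators $\Phi(f;\sharp)$ extend to $\mathcal F_{\rm fin}$ and have the following two properties, which determine them.
\begin{itemize}
\item[(a)] $\Phi(f_1\otimes\dots\otimes f_n;\sharp)=A^{\sharp_1}(f_1)\dotsm A^{\sharp_n}(f_n)$ for $f_1,\dots,f_n\in\mathfrak F^{(1)}$.
\item[(b)] For $f$ as in \eqref{f} and $\psi\in\mathbf H_m$, we have $\|\Phi(f;\sharp)\psi\|\le c\,\|\varphi\|_\infty\|\psi\|$. The constant $c$ depends only on $m$, on $g_1,\dots,g_n$, and on a compact $\Lambda\subset Y$ with $\operatorname{supp}\varphi\subset\Lambda^n$.
\end{itemize}
They satisfy \eqref{prod} and \eqref{adj}.
\end{proposition}

\begin{proof}
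By \eqref{PCR} and $P_k=P_kP_{k+1}$, we have $P_k\phi_k=P_k\phi_kP_{k+1}$. By induction,
\begin{equation}\label{insert}
P_1\phi_1\dotsm\phi_k=P_1\phi_1\dotsm\phi_kP_{k+1}.
\end{equation}
Hence, for $F\in E_n$ and $G\in E_l$,
\[
\Phi(F)\Phi(G)\psi=P_1\phi_1\dotsm\phi_nP_{n+1}\phi_{n+1}\dotsm\phi_{n+l}(F\otimes G\otimes\psi)=\Phi(F\otimes G)\psi ,
\]
which is \eqref{prod}. For $n=1$, formula \eqref{PCR} turns \eqref{Phi} into \eqref{A}, and (a) follows.

To prove (b), multiply out \eqref{Phi} and move each $\alpha_k$, $\beta_k$ to the right, where it merely changes $g_k$. Let $h\in L^2(X)$ dominate the finitely many functions $1_\Lambda(y)|g(z)|$, with $g$ one of the changed $g_k$. Each term is built from permutations of variables, unitary matrices, traces and integrations, and no integration joins two variables of $\psi$. So it is bounded pointwise by a constant times $\|\varphi\|_\infty$ times a function obtained from $h^{\otimes n}\otimes|\psi|$ by permuting variables and integrating copies of $h$ against each other or against $|\psi|$. The Cauchy--Schwarz inequality gives (b).

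Since $P_1E_m$ is dense in $\mathbf H_m$, the operators and the identities above extend to $\mathcal F_{\rm fin}$. By the Stone--Weierstrass theorem, every $\varphi$ is a uniform limit of sums of products $\varphi_1\otimes\dots\otimes\varphi_n$ supported in a fixed compact set. This gives uniqueness. It also gives \eqref{adj}, which holds for products by (a).
\end{proof}

The operator-valued integrals $\Phi(f;\sharp)$ of \cite[Section~5]{LO} are products of the fields \eqref{A} for product kernels, and depend continuously on $\varphi$. They are therefore the operators just constructed.

\subsection{The exchange relation}

Put $\Gamma_k=C_k\beta_k\alpha_{k+1}$. Applied to $[f;\sharp]$ with $f$ as in \eqref{f}, it replaces $\varphi$ by $\int_Y\Tr_k\varphi|_{y_k=y_{k+1}=y}\,dy$, and replaces the factors $g_k,g_{k+1}$ by the number $\gamma_{\sharp_k\sharp_{k+1}}(g_k,g_{k+1})$. Here $\gamma_{++}=\gamma_{--}=0$ and
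\begin{equation}\label{gamma}
\begin{aligned}
\gamma_{+-}(g,h)&=\int_Z(K_1g)(K_1'h)\,dz=\int_Z(Kg)\,h\,dz,\\
\gamma_{-+}(g,h)&=\int_Z(K_2'g)(K_2h)\,dz=\int_Zg\,(h+\varkappa Kh)\,dz .
\end{aligned}
\end{equation}

\begin{proposition}\label{exchange}
For $F\in E_n$ and $1\le k<n$,
\begin{equation}\label{one}
\Phi\big((1-U_k)F\big)=\Phi\big(\Gamma_k(1-U_k)F\big).
\end{equation}
\end{proposition}

\begin{proof}
The operators $U_k$ and $\Gamma_k$ act in slots that $\phi_{k+2},\dots,\phi_n$ do not touch. By \eqref{Phi} and \eqref{insert}, it is therefore enough to show that
\[
P_k\phi_k\phi_{k+1}(1-U_k)=P_k\Gamma_k(1-U_k).
\]
The earlier slots play no role, so let $k=1$ and work on $E_{2+m}$. Crossing gives
\[
C_1R_2=C_1+C_1U_2R_3=C_1+C_2R_3U_1 .
\]
Consequently,
\begin{align*}
\phi_1\phi_2&=\alpha_1\alpha_2+C_1R_2\,\beta_1\alpha_2+C_2R_3\,\alpha_1\beta_2+C_1R_2C_2R_3\,\beta_1\beta_2\\
&=\Gamma_1+\alpha_1\alpha_2+C_2R_3\,\alpha_1\beta_2\,(1+U_1)+C_1R_2C_2R_3\,\beta_1\beta_2 .
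\end{align*}
Multiply by $P_1$ on the left and by $1-U_1$ on the right. The second term vanishes because $U_1$ commutes with $\alpha_1\alpha_2$ and $P_1U_1=P_1$. The third vanishes because $U_1^2=1$. The last is zero if $m<2$. For $m\ge2$, two applications of \eqref{PCR} turn it into
\[
m(m-1)\,C_1C_2(1-U_1)P_3\,\beta_1\beta_2 .
\]
This vanishes too, since $U_3P_3=P_3$ and, by crossing,
\[
C_1C_2U_1=C_1C_1U_2=C_1C_3U_2=C_1C_2U_3 .\qedhere
\]
\end{proof}

\section{Quasi-free states on the $Q$-MCR algebra}\label{s4}

Let $\mathcal P^{(n)}$ be the set of pairings of $\{1,\dots,n\}$, which is empty for odd $n$. A pair $\{i,j\}$ is always written with $i<j$. Let $\mathcal S_n\subset\mathcal P^{(2n)}$ consist of the pairings in which every pair satisfies $i\le n<j$.

Each $\xi\in\mathcal P^{(n)}$ has a weight $w_\xi(y):V^{\otimes n}\to\C$, where $y=(y_1,\dots,y_n)$. Take the pair $\{i,j\}\in\xi$ with the largest $i$. Let $\xi^\circ$ and $y^\circ$ be what remains after deleting the positions $i,j$ and renumbering. Then $w_\varnothing=1$ and
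\begin{equation}\label{w}
w_\xi(y)=w_{\xi^\circ}(y^\circ)\,\Tr_i\,Q_{i+1}(y_i,y_{i+1})\dotsm Q_{j-1}(y_i,y_{j-1}),
\end{equation}
the product of matrices being empty if $j=i+1$.

\begin{remark}
This is the functional written $\mathbb T^{(n)}(\xi)Q(\xi;y)$ in \cite[Section~4]{LO}. Indeed, the pairs $\{i_k,j_k\}$ are listed there in the order in which \eqref{w} removes them. Before step $k$, the surviving variables after $y_{i_k}$, up to $y_{j_k}$, are indexed by the set $J^{(k)}$ of \cite{LO}. The surviving tensor factors after the $i_k$th are indexed by $\mathbf J^{(k)}$, because each trace deletes the first such factor. Thus the $k$th string of matrices is their $Q^{(k)}(\xi;y)$. The traces can be moved to the left of all later matrices, and there they compose to $\mathbb T^{(n)}(\xi)$. For $\xi\in\mathcal S_n$, this is the nested trace denoted there by $\mathbb T^{(2n)}$.
\end{remark}

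In what follows, $f_k=\varphi_k\otimes g_k$ with $\varphi_k\in C_0(Y;V)$ and $g_k\in\mathcal G$. For a family $\mu=(\mu[g,h])_{g,h\in\mathcal G}$ of complex Radon measures on $Y^2$, put
\[
\mathcal W_\xi(\mu)=\int_{Y^n}w_\xi(y)\big(\varphi_1(y_1)\otimes\dots\otimes\varphi_n(y_n)\big)\prod_{\{i,j\}\in\xi}\mu[g_i,g_j](dy_i\,dy_j).
\]

\begin{definition}[{\cite[Definition~5.1]{LO}}]\label{qf}
Let $\tau$ be a state on a $Q$-MCR algebra such that $\tau(\Phi(f;\sharp))$ is continuous in the factor $\varphi$ of \eqref{f}, for uniform convergence with supports in a fixed compact set.

(i) The state is \emph{strongly quasi-free} if there is a family $\lambda^{(2)}$ such that, for all $n$ and all $\R^r$-valued $\varphi_k$,
\begin{equation}\label{strong}
\tau\big(B(f_1)\dotsm B(f_n)\big)=\sum_{\xi\in\mathcal P^{(n)}}\mathcal W_\xi(\lambda^{(2)}).
\end{equation}

(ii) The state is \emph{gauge-invariant quasi-free} if there is a family $\rho^{(2)}$ such that, for all $m,n$,
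\begin{equation}\label{gauge}
\tau\big(A^+(f_1)\dotsm A^+(f_m)A^-(f_{m+1})\dotsm A^-(f_{m+n})\big)=\delta_{m,n}\sum_{\xi\in\mathcal S_n}\mathcal W_\xi(\rho^{(2)}).
\end{equation}
\end{definition}

In both cases the measures are determined by the two-point functions. Let $\nu^{(2)}$ be the image of Lebesgue measure on $Y$ under $y\mapsto(y,y)$.

\begin{theorem}[Lytvynov--Othman]\label{main}
Let Assumption~\ref{ass} hold, and let $K$ be as in Section~\ref{s3}. Let $\mathbb A$ be the span of $\mathbf 1$ and the operators $\Phi(f;\sharp)$, and let $\tau(a)=(a\Omega,\Omega)$.

(i) $\mathbb A$ is a $Q$-MCR algebra.

(ii) The state $\tau$ is gauge-invariant quasi-free, with
\[
\rho^{(2)}[g_1,g_2]=\Big(\int_Z(Kg_1)\,g_2\,dz\Big)\,\nu^{(2)}.
\]

(iii) The state $\tau$ is strongly quasi-free if and only if
\begin{equation}\label{cond}
\widetilde Q(y_1,y_2)=Q(y_2,y_1)\quad\text{for all }y_1,y_2\in Y.
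\end{equation}
In that case,
\begin{equation}\label{lambda}
\lambda^{(2)}[g_1,g_2]=\big((g_2,g_1)+(Kg_1,g_2)+\varkappa(g_2,Kg_1)\big)\,\nu^{(2)}.
\end{equation}
\end{theorem}

Parts (ii) and (iii) will be read off from one formula. Given signs $\sharp$, define $w_\xi^\sharp$ by the recursion \eqref{w} with one change: $Q(y_i,y_l)$ is replaced by $\widetilde Q(y_l,y_i)$ whenever $\sharp_l\ne\sharp_j$. (The signs are deleted along with the variables.) Put
\[
I_\xi^\sharp=\int_{Y^n}w^\sharp_\xi(y)\big(\varphi_1(y_1)\otimes\dots\otimes\varphi_n(y_n)\big)\prod_{\{i,j\}\in\xi}\nu^{(2)}(dy_i\,dy_j).
\]

\begin{lemma}\label{moments}
We have
\begin{equation}\label{wick}
\tau\big(A^{\sharp_1}(f_1)\dotsm A^{\sharp_n}(f_n)\big)=\sum_{\xi\in\mathcal P^{(n)}}I_\xi^\sharp\prod_{\{i,j\}\in\xi}\gamma_{\sharp_i\sharp_j}(g_i,g_j).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Phi}, the left-hand side is the $E_0$-component of $\phi_1\dotsm\phi_n[f_1\otimes\dots\otimes f_n;\sharp]$. Substitute
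\[
\phi_k=\alpha_k+\sum_{l>k}C_kU_{k+1}\dotsm U_{l-1}\,\beta_k,
\]
multiply out, and move all $\alpha_k$, $\beta_k$ to the right. The factor with index $k$ either keeps slot $k$, or removes it together with one of the surviving later slots. So the terms that end in $E_0$ are indexed by the pairings $\xi$, and each pair $\{i,j\}$ carries $\beta_i\alpha_j$.

The first contraction to act belongs to the pair $\{i,j\}$ with the largest $i$. By the definitions of $U$ and $C$, it sends $G\in E_n$ to
\[
C_iU_{i+1}\dotsm U_{j-1}G=\int_\bX\Tr_i\,\bQ_{i+1}(\bx_j,\bx_{i+1})\dotsm\bQ_{j-1}(\bx_j,\bx_{j-1})\,G(\bx_1,\dots,\bx_n)\big|_{\bx_i=\bar\bx_j}\,d\bx_j .
\]
Since $y_i=y_j$ here, this is the recursion step for $w_\xi^\sharp$. The remaining contractions are those of $\xi^\circ$. Finally, the integral over $z_j$ gives $\gamma_{\sharp_i\sharp_j}(g_i,g_j)$, which is zero if $\sharp_i=\sharp_j$.
\end{proof}

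\begin{proof}[Proof of Theorem~\ref{main}]
(i) Proposition~\ref{rep} gives \eqref{prod} and \eqref{adj}. Apply \eqref{one} to $F=[f;\sharp]$, with $f$ as in \eqref{f}. If $\sharp_k=\sharp_{k+1}$, the right-hand side is zero. As $\widehat Q=Q$, we obtain \eqref{pp} and \eqref{mm}.

Now let $(\sharp_k,\sharp_{k+1})=(-,+)$, so that $U_kF=[\widetilde Q_k(y_{k+1},y_k)f^{[k]};\sharp^{[k]}]$. By Assumption~\ref{ass}~(iv), the integral over $y$ in $\Gamma_kU_kF$ is $\varkappa$ times the one in $\Gamma_kF$. By \eqref{gamma},
\[
\gamma_{-+}(g_k,g_{k+1})-\varkappa\,\gamma_{+-}(g_{k+1},g_k)=\int_Zg_k\,g_{k+1}\,dz .
\]
Hence $\Gamma_k(1-U_k)F=C_kF$, and \eqref{one} is \eqref{mp}.

(ii) The continuity required in Definition~\ref{qf} follows from Proposition~\ref{rep}~(b). In \eqref{wick}, take $m$ signs $+$ followed by $n$ signs $-$. A pairing contributes only if all its pairs join opposite signs, that is, if $m=n$ and $\xi\in\mathcal S_n$. At every step of the recursion, all surviving positions after $i$ then have the sign $-$, so $w_\xi^\sharp=w_\xi$. This gives \eqref{gauge} with $\rho^{(2)}[g,h]=\gamma_{+-}(g,h)\,\nu^{(2)}$.

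(iii) Let the $\varphi_k$ be $\R^r$-valued, so that $B(f_k)=A^+(\varphi_k\otimes g_k)+A^-(\varphi_k\otimes\bar g_k)$. The moment in \eqref{strong} is the sum of \eqref{wick} over all $\sharp$, with $g_k$ conjugated when $\sharp_k=-$. A pair $\{i,j\}$ with signs $(+,-)$ or $(-,+)$ contributes, respectively, the factor
\[
p_{ij}=(Kg_i,g_j)\qquad\text{or}\qquad q_{ij}=\big((1+\varkappa K)g_j,g_i\big).
\]
The sum $p_{ij}+q_{ij}$ is the coefficient in \eqref{lambda}. Thus the case $n=2$ forces $\lambda^{(2)}$ to be given by \eqref{lambda}. If \eqref{cond} holds, then $w_\xi^\sharp=w_\xi$ for all $\sharp$. The sum over the signs factorizes into $\prod_{\{i,j\}\in\xi}(p_{ij}+q_{ij})$, and \eqref{strong} follows.

Conversely, suppose that \eqref{strong} holds for $n=4$. The weights $w_\xi^\sharp$ and $w_\xi$ can differ only if $\xi=\{\{1,3\},\{2,4\}\}$ and $\sharp_3\ne\sharp_4$. So the difference between the two sides of \eqref{strong} is
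\[
(p_{13}q_{24}+q_{13}p_{24})\int_{Y^2}\big\langle\varphi_2(y_2)\otimes\varphi_1(y_1),\,D(y_1,y_2)\,\varphi_3(y_1)\otimes\varphi_4(y_2)\big\rangle\,dy_1\,dy_2 ,
\]
where $D(y_1,y_2)=\widetilde Q(y_1,y_2)-Q(y_2,y_1)$. Choose $g_1=g_3=g$ and $g_2=g_4=h$ with $K_1g\ne0$ and $K_2h\ne0$. The prefactor is then
\[
\|K_1g\|^2\|K_2h\|^2+\|K_2g\|^2\|K_1h\|^2>0,
\]
so the integral vanishes for all $\varphi_1,\dots,\varphi_4$. Take $\varphi_1,\varphi_3$ to be basis vectors multiplied by $u\in C_0(Y;\R)$, and $\varphi_2,\varphi_4$ to be basis vectors multiplied by $v\in C_0(Y;\R)$. Every entry of the continuous matrix $D$ then integrates to zero against every $u(y_1)^2v(y_2)^2$. Hence $D=0$.
\end{proof}

\section{Examples}\label{s5}

In examples, the Yang--Baxter equation for $\bQ$ never has to be checked. This is an instance of the familiar principle that the equation is stable under partial transposition.

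\begin{proposition}\label{redundant}
Conditions (i) and (ii) of Assumption~\ref{ass} imply condition (v).
\end{proposition}

\begin{proof}
Lemma~\ref{crossing} and the relations $U_k^2=1$ use only (i) and (ii). Crossing gives
\begin{align*}
C_3U_1U_2U_1&=U_1C_2U_3U_1=U_1C_1U_2U_3=C_1U_3U_2U_3,\\
C_3U_2U_1U_2&=C_2U_3U_1U_2=C_1U_2U_3U_2 .
\end{align*}
Let $F\in E_3$ have signs $(-\sharp,\sharp,\sharp)$ and let $G\in E_1$ have sign $\sharp$. By \eqref{YB}, the two right-hand sides agree on $F\otimes G$. The function $(U_1U_2U_1-U_2U_1U_2)F$ has signs $(\sharp,\sharp,-\sharp)$, and its contraction with every such $G$ vanishes. So it is zero.

Thus $(U_1U_2)^3=1$ on functions with signs $(-\sharp,\sharp,\sharp)$, and by \eqref{YB} also on those with signs $(\sharp,\sharp,\sharp)$. Conjugation by $U_1$ or $U_2$ inverts $(U_1U_2)^3$ and permutes the signs. Hence $(U_1U_2)^3=1$ on all of $E_3$, which is (v) by continuity of $\bQ$.
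\end{proof}

\begin{example}[Two opposite types, {\cite[Section~6.3.1]{LO}}]
Let $r=2$ and $i'=3-i$. Let $q_1,q_2$ be continuous functions on $Y^2$ of modulus one with $\overline{q_a(y_1,y_2)}=q_a(y_2,y_1)$. Put $q_{ii}=q_1$, $q_{ii'}=q_2$, and
\[
Q(y_1,y_2)\,e_i\otimes e_j=q_{ij}(y_1,y_2)\,e_{j'}\otimes e_{i'}.
\]
Both sides of \eqref{YB} send $e_i\otimes e_j\otimes e_k$ to
\[
q_{ij}(y_2,y_3)\,q_{i'k}(y_1,y_3)\,q_{jk}(y_1,y_2)\,e_k\otimes e_j\otimes e_i .
\]
Passing from $Q$ to $\widetilde Q$ interchanges $q_1$ and $q_2$, and passing to $\widehat Q$ changes nothing. So Assumption~\ref{ass}~(i)--(iv) hold, with the constant $\varkappa=q_2(y,y)\in\{-1,1\}$, and (v) follows from Proposition~\ref{redundant}. By Theorem~\ref{main}, the resulting states are strongly quasi-free exactly when $q_2(y_1,y_2)=q_1(y_2,y_1)$.
\end{example}

\end{document}
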